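\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Propagation operator of the discrete delta Bose gas]
{A short proof of the intertwining relation for the discrete periodic delta Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takeyama's theorem that the propagation operator
of the discrete periodic delta Bose gas turns eigenfunctions of the half Laplacian
into eigenfunctions of the Hamiltonian.
An exchange relation, valid on a closed half-space,
reduces the theorem to the points of the fundamental alcove.
At those points it follows from a telescoping sum.
\end{abstract}
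\maketitle

{\small
\noindent{\it 2020 Math. Subj. Class.}
39A12, 81R12, 20C08}
\medskip


\section{Introduction}

This paper is concerned with a lattice version of the delta Bose gas on a circle.
The continuous model goes back to Lieb and Liniger \cite{LL}.
Gutkin and Sutherland \cite{GS, G} obtained its eigenfunctions from those of the free Laplacian
by means of a propagation operator built from integral-reflection operators.
Heckman and Opdam \cite{HO}, and in the periodic case Emsiz, Opdam and Stokman \cite{EOS},
explained this construction in terms of degenerate Hecke algebras.
Van Diejen and Emsiz \cite{DE1, DE2} carried it over to functions on a weight lattice.

In \cite{T1} Takeyama introduced the periodic Hamiltonian
\begin{align*}
H=\sum_{i=1}^{k}\beta^{d_{i}^{-}}(t_{v_{i}}-\alpha d_{i}^{+})
\end{align*}
for functions on $\mathbb{Z}^{k}$.
It deforms the operator governing the moments of the O'Connell--Yor polymer \cite{OY}.
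He also defined a propagation operator by $G(f)(x)=(Q_{w_{x}}f)(w_{x}x)$.
Here $w_{x}$ is the shortest element of the affine Weyl group that moves $x$ into the closed
fundamental alcove, and $Q_{w_{x}}$ is the corresponding product of integral-reflection operators.
His main theorem \cite[Theorem 5.1]{T1} states that $G$ maps eigenfunctions of
the half Laplacian $\Delta=\sum_{i}t_{v_{i}}$ to eigenfunctions of $H$ and preserves the eigenvalue.

The proof in \cite{T1} evaluates $G(f)(x-v_{i})$ at an arbitrary lattice point $x$.
For this it has to compare $w_{x}$ with $w_{x-v_{i}}$.
It introduces the midpoint $x-v_{i}/2$,
factorizes the shortest element of the midpoint in two ways by a lemma on inversion sets,
and finds reduced words for the two extra factors.
This expresses $Q_{w_{x-v_{i}}}$ through $Q_{w_{x}}$,
a string of operators $Q_{j}$ and a string of inverses $Q_{j}^{-1}$.
A shift operator is then moved through the first string by cross relations.
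The later generalizations on the infinite lattice rest on the same comparison
(see \cite[Lemma 3.10]{T2} and \cite[Proposition 2.3]{T3}).

We prove $HG=G\Delta$ (Theorem \ref{thm:main}) without this comparison.
Our tool is the exchange relation
\begin{align*}
G(f)(s_{j}x)=G(Q_{j}f)(x) \qquad (a_{j}(x)\ge 0),
\end{align*}
where $a_{j}$ is a simple affine root and $s_{j}$ is its reflection.
If $a_{j}(x)\ge 1$, then $x$ and all the points $x-v_{i}$ lie in the half-space $a_{j}\ge 0$.
Hence the relation applies to every term of $H$ at once,
and it transports the identity $HG=G\Delta$ from $x$ to $s_{j}x$.
Only the fundamental alcove remains, and there the sum defining $H$ telescopes.
We compute no inversion set and no reduced word.
We also do not need the inverses $Q_{j}^{-1}$, the quadratic relation or the cross relations.

Two ingredients have close precedents.
The exchange relation is the counterpart for $G$ of the Hecke intertwining property
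of van Diejen and Emsiz, whose operators do not contain the parameter $\alpha$
(see \cite[Section 5.1]{DE1} and \cite[Section 5]{DE2}, and \cite{EOS} for the continuous case).
We prove it by their stabilizer argument.
A related statement about $w_{x}$ is \cite[Proposition 2.2]{T3}.
The formula \eqref{eq:cluster} that we obtain on the alcove is
the case $w_{x}=1$ of \cite[Lemma 5.2]{T1}, and we sum it over clusters as is done there.
What we add is the observation that this easy case implies the whole theorem.
No result of these papers is assumed below.

Section \ref{sec:pre} fixes notation and lists the textbook facts on the affine Weyl group that we use.
Sections \ref{sec:hamiltonian} and \ref{sec:refl} recall the operators $H$ and $Q_{j}$.
For completeness we verify there the braid relations, which are already needed to define $G$.
The theorem is stated and proved in Section \ref{sec:main}.


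\section{Preliminaries}\label{sec:pre}

Let $k\ge 2$ and $L\ge 1$ be integers.
Let $v_{1},\ldots,v_{k}$ be the standard basis of $V:=\mathbb{R}^{k}$, and put $X:=\mathbb{Z}^{k}$.
We extend the basis and the coordinates of a point $x\in V$ to all integer indices by
\begin{align*}
v_{n+k}=v_{n}, \qquad x_{n+k}=x_{n}-L \qquad (n\in\mathbb{Z}).
\end{align*}
The simple affine roots, their coroots and the simple reflections are
\begin{align*}
a_{j}(x):=x_{j}-x_{j+1}, \qquad a_{j}^{\vee}:=v_{j}-v_{j+1}, \qquad
s_{j}x:=x-a_{j}(x)a_{j}^{\vee}.
\end{align*}
They depend only on $j$ modulo $k$. For instance, $a_{0}(x)=x_{k}-x_{1}+L$.
With congruences taken modulo $k$, we have
\begin{align}\label{eq:step}
a_{j}(x-v_{n})=
\begin{cases}
a_{j}(x)-1 & (n\equiv j),\\
a_{j}(x)+1 & (n\equiv j+1),\\
a_{j}(x) & (\text{otherwise}).
\end{cases}
\end{align}

The affine Weyl group $W$ is the Coxeter group generated by $s_{0},\ldots,s_{k-1}$.
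We write $\ell$ for its length function.
A bijection $w$ of $X$ acts on functions by $(wf)(x):=f(w^{-1}x)$.
The fundamental alcove is
\begin{align*}
C_{+}:=\{x\in V \mid a_{j}(x)>0 \text{ for all } j\}.
\end{align*}
The following facts are standard
(see \cite[Chapters 4 and 5]{Hum} and \cite[Sections 2.4 and 3.3]{BB}).
\begin{itemize}
\item[(W1)] Every $W$-orbit in $V$ contains exactly one point $y$ of $\overline{C_{+}}$.
The stabilizer $W_{y}$ is generated by the $s_{j}$ with $a_{j}(y)=0$.
Each coset $W_{y}w$ has a unique shortest element $w'$,
and $\ell(uw')=\ell(u)+\ell(w')$ for all $u\in W_{y}$.
\item[(W2)] The function $a_{j}$ is either positive or negative throughout $w^{-1}C_{+}$.
In these two cases $\ell(ws_{j})$ equals $\ell(w)+1$ and $\ell(w)-1$, respectively.
\item[(W3)] Any two reduced expressions of an element of $W$ are connected by braid relations.
\end{itemize}
By (W1), for each $x\in V$ there is a unique shortest $w_{x}\in W$ with $w_{x}x\in\overline{C_{+}}$.


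\section{The Hamiltonian}\label{sec:hamiltonian}

Let $F(X)$ be the space of all functions $X\to\mathbb{C}$, and put $(t_{v_{i}}f)(x):=f(x-v_{i})$.
For $x\in X$ and $i\in\mathbb{Z}$, set
\begin{align}\label{eq:d}
d_{i}^{+}(x):=\#\{n>i \mid x_{n}=x_{i}\}, \qquad
d_{i}^{-}(x):=\#\{n<i \mid x_{n}=x_{i}\},
\end{align}
where $n$ runs over $\mathbb{Z}$.
These are the functions of \cite[(3.1), (3.2)]{T1}.
Indeed, $d_{i}^{+}(x)$ is defined there as the number of $p\in\{1,\ldots,k-1\}$ for which
$\sum_{j=i}^{i+p-1}a_{j}(x)=x_{i}-x_{i+p}$ equals $-mL$ with an integer $m\ge 0$.
This condition says that $x_{i+p+mk}=x_{i}$, and no $n\equiv i$ contributes to \eqref{eq:d}.
In the same way, the condition $x_{i-p}-x_{i}=-mL$ defining $d_{i}^{-}(x)$ says that $x_{i-p-mk}=x_{i}$.

Fix $\alpha,\beta\in\mathbb{C}$.
(In \cite{T1} it is assumed that $\beta\neq 0$. We allow $\beta=0$, with $0^{0}=1$.)
The Hamiltonian and the half Laplacian are the following operators on $F(X)$:
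\begin{align*}
H:=\sum_{i=1}^{k}\beta^{d_{i}^{-}}(t_{v_{i}}-\alpha d_{i}^{+}), \qquad
\Delta:=\sum_{i=1}^{k}t_{v_{i}}.
\end{align*}
The summands are $k$-periodic in $i$,
so both sums may be taken over any complete set of residues modulo $k$.

\begin{prop}\label{prop:H}
Let $g\in F(X)$ and $x\in X$.
If $a_{j}(x)\neq 0$, then $(Hg)(s_{j}x)=(Hs_{j}g)(x)$.
\end{prop}

\begin{proof}
Let $\tau$ be the permutation of $\mathbb{Z}$ that exchanges $n$ and $n+1$ for every $n\equiv j$.
Then $(s_{j}x)_{\tau(n)}=x_{n}$.
The only pairs whose order $\tau$ reverses are the exchanged ones,
and for those $x_{n}-x_{n+1}=a_{j}(x)\neq 0$.
Thus equal coordinates keep their order, and $d_{\tau(i)}^{\pm}(s_{j}x)=d_{i}^{\pm}(x)$.
Since also $s_{j}x-v_{\tau(i)}=s_{j}(x-v_{i})$,
the summand of $(Hg)(s_{j}x)$ with index $\tau(i)$ equals that of $(Hs_{j}g)(x)$ with index $i$.
\end{proof}


\section{Integral-reflection operators}\label{sec:refl}

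\begin{definition}[\cite{T1}]
For $j\in\mathbb{Z}/k\mathbb{Z}$ and $f\in F(X)$,
put $\varphi(y):=\alpha f(y+v_{j+1})+(1-\beta)f(y)$ and
\begin{align*}
(Q_{j}f)(x):=f(s_{j}x)+
\begin{cases}
\sum_{r=1}^{a_{j}(x)}\varphi(s_{j}x+ra_{j}^{\vee}) & (a_{j}(x)\ge 0),\\[1mm]
-\sum_{r=0}^{-a_{j}(x)-1}\varphi(s_{j}x-ra_{j}^{\vee}) & (a_{j}(x)<0).
\end{cases}
\end{align*}
\end{definition}

Let $\pi x:=(x_{k}+L,x_{1},\ldots,x_{k-1})$, so that $(\pi x)_{n}=x_{n-1}$.
From $a_{j}(\pi x)=a_{j-1}(x)$ and $\pi(x+v_{n})=\pi x+v_{n+1}$ we get
\begin{align}\label{eq:rotation}
Q_{j-1}=\pi^{-1}Q_{j}\pi, \qquad \Delta=\pi^{-1}\Delta\pi.
\end{align}
In particular $Q_{0}=\pi^{-1}Q_{1}\pi$, which is how $Q_{0}$ is defined in \cite{T1}.

In Section \ref{sec:main} we evaluate $Q_{j}f$ only at points where $a_{j}$ is $0$ or $1$.
If $a_{j}(x)=0$, then $s_{j}(x-v_{j+1})=x-v_{j}$, and the definition gives
\begin{align}
(Q_{j}f-f)(x)&=0, \label{eq:Q0}\\
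(Q_{j}f-f)(x-v_{j+1})&=f(x-v_{j})-\beta f(x-v_{j+1})+\alpha f(x). \label{eq:Q1}
\end{align}

The next proposition is known \cite{T1}.
The braid relations in it are due to Lascoux and Sch\"utzenberger \cite{LS}.

\begin{prop}\label{prop:Q}
The operators $Q_{j}$ commute with $\Delta$ and satisfy the braid relations of $W$.
\end{prop}

\begin{proof}
There is no braid relation when $k=2$.
When $k\ge 3$, any two residues can be shifted simultaneously to nonzero ones.
By \eqref{eq:rotation} it is therefore enough to treat $Q_{1},\ldots,Q_{k-1}$.

Regard $F(X)$ as the dual of $\mathbb{C}[z_{1}^{\pm1},\ldots,z_{k}^{\pm1}]$
through $(f,z_{1}^{-x_{1}}\cdots z_{k}^{-x_{k}}):=f(x)$.
Then $\Delta$ is the transpose of multiplication by $z_{1}+\cdots+z_{k}$.
Summing a geometric progression shows that $Q_{j}$ is the transpose of
\begin{align*}
\check{T}_{j}:=s_{j}+c_{j,j+1}(1-s_{j}), \qquad
c_{mn}:=\frac{\alpha+(1-\beta)z_{n}}{z_{n}-z_{m}},
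\end{align*}
where $s_{j}$ exchanges $z_{j}$ and $z_{j+1}$.
Clearly $\check{T}_{j}$ commutes with $z_{1}+\cdots+z_{k}$, and with $\check{T}_{i}$ if $|i-j|>1$.
For adjacent indices, say $1$ and $2$, expansion gives
\begin{align*}
\check{T}_{1}\check{T}_{2}\check{T}_{1}-\check{T}_{2}\check{T}_{1}\check{T}_{2}
&=(1-c_{12})\bigl(c_{12}c_{23}-c_{13}(c_{23}-c_{21})\bigr)s_{1}\\
&\quad-(1-c_{23})\bigl(c_{12}c_{23}-c_{13}(c_{12}-c_{32})\bigr)s_{2}+R
\end{align*}
with a rational function $R$.
The coefficients of $s_{1}$ and $s_{2}$ vanish because
\begin{align*}
c_{23}-c_{21}=c_{12}-c_{32}
=\frac{(\alpha+(1-\beta)z_{2})(z_{3}-z_{1})}{(z_{2}-z_{1})(z_{3}-z_{2})}.
\end{align*}
Each $\check{T}_{j}$ fixes the constant $1$, so $R=0$ as well.
\end{proof}

By (W3), the operator $Q_{w}:=Q_{j_{1}}\cdots Q_{j_{m}}$ is the same for all
reduced expressions $w=s_{j_{1}}\cdots s_{j_{m}}$.
Consequently $Q_{uw}=Q_{u}Q_{w}$ whenever $\ell(uw)=\ell(u)+\ell(w)$.


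\section{Propagation operator}\label{sec:main}

\begin{thm}[{\cite[Theorem 5.1]{T1}}]\label{thm:main}
Let $G$ be the linear operator on $F(X)$ given by
\begin{align*}
G(f)(x):=(Q_{w_{x}}f)(w_{x}x).
\end{align*}
Then $HG=G\Delta$.
In particular, $\Delta f=\lambda f$ implies $HG(f)=\lambda G(f)$.
\end{thm}

We begin with the exchange relation. It is essential that the wall $a_{j}=0$ is included.

\begin{lem}\label{lem:exchange}
Let $f\in F(X)$ and $x\in X$.
If $a_{j}(x)\ge 0$, then $G(f)(s_{j}x)=G(Q_{j}f)(x)$.
\end{lem}

\begin{proof}
First we note that the definition of $G$ does not require the shortest element:
\begin{align}\label{eq:any}
G(f)(x)=(Q_{w}f)(wx) \qquad \text{whenever } wx\in\overline{C_{+}}.
\end{align}
Indeed, put $y=wx=w_{x}x$.
By (W1), $Q_{w}=Q_{j_{1}}\cdots Q_{j_{m}}Q_{w_{x}}$ with $a_{j_{1}}(y)=\cdots=a_{j_{m}}(y)=0$.
By \eqref{eq:Q0}, the first $m$ factors do not change the value of a function at $y$.

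Choose $w$ such that $x\in w^{-1}\overline{C_{+}}$ and $a_{j}>0$ on $w^{-1}C_{+}$.
(If $w_{x}$ fails the second condition, then $a_{j}(x)=0$, and we take $w=w_{x}s_{j}$.)
Then $Q_{ws_{j}}=Q_{w}Q_{j}$ by (W2), and $ws_{j}$ maps $s_{j}x$ to $wx\in\overline{C_{+}}$.
By \eqref{eq:any}, both $G(f)(s_{j}x)$ and $G(Q_{j}f)(x)$ are equal to $(Q_{w}Q_{j}f)(wx)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $\ell(w_{x})$ that
\begin{align*}
(HG(f))(x)=G(\Delta f)(x) \qquad \text{for all } f\in F(X).
\end{align*}

\smallskip
\noindent{\it Points outside the alcove.}
Suppose that $a_{j}(x)<0$ for some $j$, and put $y:=s_{j}x$.
By (W2), $\ell(w_{y})\le\ell(w_{x}s_{j})<\ell(w_{x})$.
Since $a_{j}(y)\ge 1$, \eqref{eq:step} gives $a_{j}(y-v_{i})\ge 0$ for every $i$.
By Lemma \ref{lem:exchange}, the functions $s_{j}G(f)$ and $G(Q_{j}f)$ agree at $y$ and at all $y-v_{i}$.
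Their images under $H$ therefore agree at $y$, and Proposition \ref{prop:H} yields
\begin{align*}
(HG(f))(x)=(Hs_{j}G(f))(y)=(HG(Q_{j}f))(y).
\end{align*}
By the induction hypothesis, Proposition \ref{prop:Q} and Lemma \ref{lem:exchange}, this equals
\begin{align*}
G(\Delta Q_{j}f)(y)=G(Q_{j}\Delta f)(y)=G(\Delta f)(x).
\end{align*}

\smallskip
\noindent{\it Points of the alcove.}
Suppose that $x\in\overline{C_{+}}$, so that $G(\Delta f)(x)=(\Delta f)(x)$.
The sequence $(x_{n})_{n\in\mathbb{Z}}$ is weakly decreasing.
Call a maximal interval of $\mathbb{Z}$ on which it is constant a {\it cluster}.
A cluster has at most $k$ elements, because $x_{n+k}<x_{n}$.

Fix a cluster $[p,q]$.
For $p\le i\le q$ we have $d_{i}^{-}(x)=i-p$ and $d_{i}^{+}(x)=q-i$.
Put $S_{i}(f):=\sum_{n=i}^{q}f(x-v_{n})$, with $S_{q+1}(f):=0$.
We claim that, for all $f\in F(X)$ and $p\le i\le q$,
\begin{align}\label{eq:cluster}
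G(f)(x-v_{i})=S_{i}(f)-\beta S_{i+1}(f)+\alpha(q-i)f(x).
\end{align}
For $i=q$ this holds because $a_{q}(x)\ge 1$, so that $x-v_{q}\in\overline{C_{+}}$ by \eqref{eq:step}.
Let $p\le i<q$, and assume \eqref{eq:cluster} for $i+1$.
Since $a_{i}(x)=0$, Lemma \ref{lem:exchange} at the point $x-v_{i+1}$ gives
\begin{align*}
G(f)(x-v_{i})&=G(Q_{i}f)(x-v_{i+1})\\
&=S_{i+1}(Q_{i}f)-\beta S_{i+2}(Q_{i}f)+\alpha(q-i-1)(Q_{i}f)(x).
\end{align*}
The elements of a cluster are distinct modulo $k$.
Hence $a_{i}$ vanishes at $x$ and at $x-v_{n}$ for $i+2\le n\le q$,
and $Q_{i}f$ agrees with $f$ at these points by \eqref{eq:Q0}.
At the one remaining point $x-v_{i+1}$ we use \eqref{eq:Q1}. We obtain
\begin{align*}
G(f)(x-v_{i})&=S_{i+1}(f)-\beta S_{i+2}(f)+\alpha(q-i-1)f(x)\\
&\quad+f(x-v_{i})-\beta f(x-v_{i+1})+\alpha f(x),
\end{align*}
which is \eqref{eq:cluster} for $i$.

By \eqref{eq:cluster}, the contribution of the cluster to $(HG(f))(x)$ telescopes:
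\begin{align*}
\sum_{i=p}^{q}\beta^{i-p}\bigl(S_{i}(f)-\beta S_{i+1}(f)\bigr)=S_{p}(f)=\sum_{n=p}^{q}f(x-v_{n}).
\end{align*}
The shift $n\mapsto n+k$ permutes the clusters,
so the complete set of residues $[p,p+k-1]$ is a disjoint union of clusters.
Adding their contributions gives $(HG(f))(x)=(\Delta f)(x)$, as required.
\end{proof}


\end{document}
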